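\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Elastic plates on randomly placed small supports.\\
Anderson localization and the Lifshitz tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite three-dimensional elastic plate, anisotropic and arbitrarily
laminated, is clamped on identical star-shaped spots of one face, centred at
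the points of a Poisson process of intensity $\nu$. For every $\nu>0$ the
low-frequency spectrum is shown to be pure point, with exponentially decaying
eigenmodes and with dynamical localization. The integrated density of states
satisfies $\ln N(\lambda)\sim-\nu\mathfrak{c}\lambda^{-1/2}$ as
$\lambda\to+0$, where $\mathfrak{c}$ is the optimal Faber--Krahn constant of
the associated clamped Kirchhoff plate. Neither unique continuation nor a
maximum principle is used. Both results rest on a weighted Korn inequality
which is uniform in the number and the position of the supports.
\end{abstract}

\section{Introduction}

\subsection{A plate on a Poisson family of supports}

We take the thickness of the plate as the unit of length, so that the plate
occupies the layer
\[
\Lambda=\R^2\times I,\qquad I=(-1/2,1/2),
\]
with points $x=(y,z)$. We write $\B_r(p)$ for the open disc of radius $r$ and
$Q_L(p)=p+(-L/2,L/2)^2$ for the open square of side $L$ centred at
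$p\in\R^2$, omitting $p$ when $p=0$. The shape of a support is a compact set
$\theta\subset\R^2$ such that
\begin{equation}\label{theta}
\B_{r_0}\subset\theta\subset\B_{r_1},\qquad
\theta\subset t\theta\quad\text{for all }t\ge1,
\end{equation}
where $0<r_0\le1\le r_1$. The second condition means that $\theta$ is
star-shaped. Given a locally finite set $X\subset\R^2$, the plate is clamped on
\[
\Theta(X)=(X+\theta)\times\{-1/2\},
\]
and the remainder of its two faces is free of traction. The supports may
overlap. In all probabilistic statements $X$ is a Poisson process of intensity
$\nu>0$.

The only disorder in this model is the position of the supports. We answer two
questions about it: whether slow vibrations are localized in the sense of
Anderson, and how many such vibrations there are per unit area.

\subsection{The spectral problem of elasticity; notation}

For a displacement $u=(u',u_3)$, $u'=(u_1,u_2)$, let $\eps(u)$ be the symmetric
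part of $\nabla u$. The elastic energy is
\[
a(u,\psi)=\int_\Lambda A(z)\eps(u):\eps(\psi)\,dx,\qquad a(u)=a(u,u).
\]
The stiffness $A(z)$ is a symmetric operator on symmetric $3\times3$ matrices.
It is measurable in $z$, bounded and uniformly positive definite. The mass
density $\varrho(z)$ lies between two positive constants and is normalized by
$\int_I\varrho\,dz=1$. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar
product and norm of $L^2(\Lambda,\varrho\,dx)$, by $\|\cdot\|_G$ the same norm
over $G\times I$, and by $\one_G$ the indicator of $G\times I$. For functions of
$y$ alone these are the usual $L^2$ norms. Constants $c,C$ depend only on
$A,\varrho,r_0,r_1$ unless a further dependence is indicated; in particular
they do not depend on $X$ or $\nu$. Fields are real, except for the plane waves
in Section~\ref{sec:pp}.

For an open set $G\subset\R^2$, let $V(X,G)$ be the closure in $H^1(\Lambda)^3$
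of the smooth fields with compact support in
$(G\times\overline I)\setminus\Theta(X)$. By Korn's inequality on unit cubes,
$a$ is a closed form on $V(X,G)$. It defines a self-adjoint operator $H(X,G)$
in $L^2(G\times I,\varrho\,dx)^3$, whose spectral parameter $\lambda$ is the
square of the frequency. If $G$ is bounded, the eigenvalues are denoted by
$\lambda_1(X,G)\le\lambda_2(X,G)\le\dots$ The operator of the infinite plate is
\[
H=H(X,\R^2).
\]
Eigenvalues and resolvents are given by variational principles over smooth
compactly supported fields. They are therefore semicontinuous with respect to
$X$ and to the side of a square $G$, which gives the measurability used below.

Let $[M,\zeta]$ be the symmetric $3\times3$ matrix with upper left $2\times2$
block $M$ and last column $(\zeta_1/2,\zeta_2/2,\zeta_3)$. Then
\[
\eps(u)=[\eps'(u),\eps^\perp(u)],\qquad
\eps^\perp(u)=(\partial_zu'+\nabla_yu_3,\ \partial_zu_3),
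\]
where $\eps'(u)=\eps'(u')$ is the symmetric part of $\nabla_yu'$. Completing the
square in $\zeta$ gives
\begin{equation}\label{square}
A[M,\zeta]:[M,\zeta]=A^0M:M+A^\perp(\zeta-BM)\cdot(\zeta-BM).
\end{equation}
Here $A^0(z)$, $A^\perp(z)$, $B(z)$ are bounded, and the first two are uniformly
positive definite. Accordingly $a(u)=a^0(u)+a^\perp(u)$, where
\[
a^0(u)=|\eps'(u)|_0^2,\qquad |M|_0^2=\int_\Lambda A^0M:M\,dx .
\]
The part $a^\perp(u)$ vanishes exactly when $u$ is in a state of plane stress.

\subsection{Localization of classical waves}\label{sec:history}

Localization of elastic waves has been observed in disordered plates
\cite{Weaver} and in three-dimensional networks \cite{Hu}, and even one clamped
point can confine the modes of a plate \cite{FM}. The rigorous theory for
classical waves was developed in \cite{FK,CHT} and, in a form which includes
elasticity, in \cite{KK}. It starts from a periodic medium with a spectral gap,
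perturbs each cell with an independent random amplitude, and proves
localization near the edges of the gap. The recent paper \cite{FLW} derives
resonance equations for randomly perturbed elastic lattices and exhibits
localization numerically. For the scalar Laplacian in a waveguide, localization
is known for a random width \cite{KS} and, very recently, for a layer with
independent Robin coefficients on the cells of a lattice \cite{ACNT}.

In these theorems the Wegner estimate, which bounds the probability of an
eigenvalue in a short interval, is obtained by varying the random amplitudes. A
Poisson model has no amplitudes. For Schr\"odinger operators with Poisson
potentials the difficulty was overcome in \cite{GHK} by the method of
\cite{BK}, which depends on quantitative unique continuation for the Laplacian.
We know of no such estimate for a laminated anisotropic body with mixed
boundary conditions. To our knowledge, localization has remained open for every
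elastic body with Poisson disorder in more than one unbounded direction.

Theorem~\ref{th:loc} settles the question for the plate at low frequencies.
Almost surely the spectrum of $H$ is $[0,\infty)$, and exponential and dynamical
localization hold on $[0,\lambda_0]$, where
\begin{equation}\label{lambda0}
\lambda_0=\frac{c\,\nu^2}{(1+\nu)^2\,\ln^4(2+1/\nu)} .
\end{equation}
We make no claim about higher frequencies. Pure point spectrum at all energies
has been announced for the scalar Anderson model on $\Z^2$ \cite{OAI}; that
result does not cover the present operator and is not used.

Our Wegner estimate comes from dilating the configuration $X$. Spectral
averaging by dilations appears for Schr\"odinger operators with repulsive
potentials in \cite{CH,CHM}, and star-shapedness plays the role of repulsivity.
The obstacle here is that the thickness stays fixed, so that a dilation of the
plane is not a symmetry of the equations. Under the anisotropic scaling of plate
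theory \cite{Sh,CD} the energy acquires a term of indefinite sign, which
contains the transverse stresses. These stresses are concentrated, and in
general unbounded, at the edges of the supports. The main step,
Theorem~\ref{th:stress}, shows that they carry only a small fraction of the
energy of any slow vibration, \emph{whatever the configuration of supports}.

\subsection{The density of states and the optimal clamped plate}

Let $n(\lambda,G)$ be the number of eigenvalues of $H(X,G)$ in $[0,\lambda]$. By
the min--max principle it is superadditive in $G$. The integrated density of
states is
\begin{equation}\label{ids}
N(\lambda)=\lim_{L\to\infty}L^{-2}\,\E\,n(\lambda,Q_L)
=\sup_{L>0}L^{-2}\,\E\,n(\lambda,Q_L).
\end{equation}
For $-\Delta$ with Poisson obstacles or potentials, the leading term of
$\ln N(\lambda)$ as $\lambda\to+0$ is known from \cite{DV,Nakao}; see also
\cite{Sz}. These proofs use Brownian motion, which has no counterpart for the
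elasticity system. For the scalar waveguides of \cite{KS,ACNT} the known result
is the leading term of $\ln|\ln N|$.

For a tangential displacement $v(y)$ and a deflection $w(y)$, introduce the
Kirchhoff energy and the lowest eigenvalue of a clamped bounded open set
$\omega\subset\R^2$:
\[
\mathcal K(v,w)=|\eps'(v)-z\nabla^2w|_0^2,\qquad
\Gamma(\omega)=\inf\{\mathcal K(v,w):v\in H^1_0(\omega)^2,\
w\in H^2_0(\omega),\ \|w\|=1\}.
\]
The form $\mathcal K$ is equivalent to $\|\nabla v\|^2+\|\nabla^2w\|^2$, and
$\Gamma(t\omega)=t^{-4}\Gamma(\omega)$. By the Faber--Krahn inequality for the
Laplacian, the number
\begin{equation}\label{const}
\mathfrak c=\inf_\omega|\omega|\,\Gamma(\omega)^{1/2}
\end{equation}
is positive. Theorem~\ref{th:lif} states that
$\ln N(\lambda)\sim-\nu\mathfrak c\lambda^{-1/2}$. Thus the Lifshitz exponent is
$1/2$, whereas it is $1$ for a scalar layer, and the constant does not depend on
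the size or shape of the supports.

\subsection{Structure of the paper}

Section~\ref{sec:korn} contains the weighted Korn inequality for an arbitrary set
of supports. In Section~\ref{sec:stress} we deduce the plane stress property, the
decrease of eigenvalues under dilation, and the Wegner estimate.
Section~\ref{sec:loc} proves localization. It follows the multiscale method of
\cite{FS,vDK} and, for the dynamical statement, of \cite{GK}; since our Wegner
estimate involves squares of random size, we give the argument in full.
Section~\ref{sec:lif}, which depends only on Section~\ref{sec:korn}, treats the
density of states.

\section{Korn inequalities for an arbitrary set of supports}\label{sec:korn}

\subsection{Rigid motions and Kirchhoff displacements}

For $p\in\Z^2$ let $\pi_p$ be the orthogonal projection onto the six-dimensional
space of rigid motions of the cube $Q_1(p)\times I$, extended by zero. Korn's
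inequality on the cube gives
\begin{equation}\label{cube}
\|u-\pi_pu\|_{Q_1(p)}\le C\|\eps(u)\|_{Q_1(p)} .
\end{equation}
Hence there is $\lambda_*\in(0,1]$ such that
\begin{equation}\label{sample}
\|u\|^2\le2\sum_p\|\pi_pu\|^2\qquad\text{whenever }a(u)\le\lambda_*\|u\|^2 .
\end{equation}
In particular, for every $X$,
\begin{equation}\label{count}
n(\lambda_*,Q_L)\le6(L+2)^2 .
\end{equation}

We describe $u\in H^1(\Lambda)^3$ by its moments across the thickness, as in
\cite{Griso}:
\begin{equation}\label{moments}
v=\int_Iu'\,dz,\qquad\beta=12\int_Izu'\,dz,\qquad
w=6\int_I(\tfrac14-z^2)u_3\,dz .
\end{equation}
Put $\gamma=\beta+\nabla w$ and $u^\circ=u-(v+z\beta,w)$. Fix an even function
$\varphi\in C_c^\infty(\B_1)$ with $\varphi\ge0$ and $\int\varphi=1$. For
$R\ge1$, the subscript $R$ denotes convolution in $y$ with $R^{-2}\varphi(y/R)$.
We set
\[
U_R=(v_R-z\nabla w_R,\ w_R),\qquad M_R=\eps'(v_R)-z\nabla^2w_R .
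\]

\begin{lemma}\label{lem:kl}
Every $u\in H^1(\Lambda)^3$ satisfies
\begin{align}
\|\nabla_yu'\|+\|\nabla v\|+\|\nabla\beta\|+\|\gamma\|+\|u^\circ\|
&\le Ca(u)^{1/2},\label{kl1}\\
|M_R|_0\le a^0(u)^{1/2}+CR^{-1}a(u)^{1/2},\qquad
\|\nabla_yM_R\|&\le CR^{-1}a(u)^{1/2},\label{kl2}\\
\|u-U_R\|&\le CR^2a(u)^{1/2}.\label{kl3}
\end{align}
\end{lemma}

\begin{proof}
On almost every plane $z=\mathrm{const}$ we have
$2\int|\eps'(u)|^2dy=\int(|\nabla_yu'|^2+|\operatorname{div}_yu'|^2)\,dy$. This
bounds the first three terms of \eqref{kl1}. Integration by parts in $z$ gives
$\gamma=6\int_I(\frac14-z^2)(\partial_zu'+\nabla_yu_3)\,dz$, which bounds the
fourth. On each unit cube the map $u\mapsto u^\circ$ is bounded in $L^2$ and
annihilates rigid motions, so \eqref{cube} bounds the fifth.

Write $u'=v-z\nabla w+f$, where $f=z\gamma+(u^\circ)'$ satisfies
$\|f\|\le Ca(u)^{1/2}$. Then $M_R=\eps'(u)_R-\eps'(f_R)$. Convolution in $y$ does
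not increase $|\cdot|_0$, and each derivative placed on the kernel contributes a
factor $CR^{-1}$. This proves \eqref{kl2}.

The tangential part of $u-U_R$ is $u'-u'_R+f_R$, and
$\|u'-u'_R\|\le R\|\nabla_yu'\|$. The third component is $u_3^\circ+w-w_R$. As
$\varphi$ is even, $|1-\hat\varphi(R\xi)|\le C\min\{R|\xi|,R^2|\xi|^2\}$. Since
$|\xi||\hat w|\le|\hat\gamma|+|\hat\beta|$, Plancherel's theorem gives
$\|w-w_R\|\le C(R\|\gamma\|+R^2\|\nabla\beta\|)$, and \eqref{kl3} follows.
\end{proof}

\subsection{The weighted inequality}

We use the Hardy inequality in the form of \cite[Proposition 1]{BCN}: if $g>0$
and $f(2)=0$, then
\[
\int_2^Tg|f|^2dr\le4\int_2^T\frac1{g(r)}\Big(\int_r^Tg\Big)^2|f'|^2dr .
\]
The choices $g=r^{-1}\ln^{-2}r$ and $g=r^{-3}\ln^{-2}r$ give
\begin{equation}\label{hardy}
\int_2^T\frac{|f|^2\,r\,dr}{r^2\ln^2r}\le4\int_2^T|f'|^2\,r\,dr,\qquad
\int_2^T\frac{|f|^2\,r\,dr}{r^4\ln^2r}\le\int_2^T\frac{|f'|^2\,r\,dr}{r^2\ln^2r}.
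\end{equation}
No condition is imposed at $r=T$. For a nonempty closed set $F\subset\R^2$ define
\[
d(y)=2+\dist(y,F),\qquad S_1=\frac1{d\ln d},\qquad S_2=\frac1{d^2\ln d}.
\]
Korn inequalities with these weights, for one support or a fixed finite number
of supports, are due to Nazarov and to Buttazzo, Cardone and Nazarov; see
\cite{Naz,BCN}. We need a constant independent of $F$. Multipolar inequalities
serve a related purpose for the pinned discrete bilaplacian in \cite{Schw}.

\begin{theorem}\label{th:korn}
Let $u\in H^1(\Lambda)^3$ have zero trace on $(F+\B_{r_0})\times\{-1/2\}$. Then,
with $v,w$ from \eqref{moments} and $C$ independent of $F$,
\begin{equation}\label{korn}
\|S_1v\|+\|S_1\nabla w\|+\|S_2w\|+\|S_2u\|\le Ca(u)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Replacing $F$ by a maximal subset with mutual distances at least $1$ changes $d$
by at most $1$. We may therefore assume that $F$ is such a set. For $p\in F$,
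Korn's inequality in $\B_3(p)\times I$, with the Dirichlet condition on
$\B_{r_0}(p)\times\{-1/2\}$, gives $\|u\|_{\B_3(p)}\le C\|\eps(u)\|_{\B_3(p)}$.
These discs have bounded overlap, so
\begin{equation}\label{near}
\|u\|_{F+\B_3}\le Ca(u)^{1/2}.
\end{equation}
The same bound follows for $v$, $\beta$ and $w$.

The Voronoi cell of $p\in F$ is convex, and $\dist(y,F)=|y-p|$ on it. Given
$f\in H^1(\R^2)$, multiply it by $\min\{1,(\dist(y,F)-2)_+\}$ and apply
\eqref{hardy} to the product along each ray from $p$, up to the boundary of the
cell. Integrating in the angle and summing over the cells, we obtain
\[
\|S_1f\|\le C\big(\|\nabla f\|+\|f\|_{F+\B_3}\big),\qquad
\|S_2f\|\le C\big(\|S_1\nabla f\|+\|f\|_{F+\B_3}\big).
\]
By \eqref{kl1} and \eqref{near}, the first inequality bounds $S_1v$ and
$S_1\beta$, and hence $S_1\nabla w=S_1(\gamma-\beta)$. The second then bounds
$S_2w$. Finally $u=(v+z\beta,w)+u^\circ$ and $S_2\le S_1\le1$.
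\end{proof}

If $G=Q_L(p)$ and $u\in V(X,G)$, the theorem applies with
\begin{equation}\label{F}
F=X\cup\{y:\dist(y,G)\ge1\}.
\end{equation}
For this set, $\dist(y,F)\le1$ outside $G$ and $\dist(y,F)\le1+L/2$ everywhere.
Therefore
\begin{equation}\label{bottom}
\lambda_1(X,Q_L(p))\ge cL^{-5},\qquad L\ge1 .
\end{equation}

\section{The plane stress property and the Wegner estimate}\label{sec:stress}

\subsection{Slow vibrations are almost in plane stress}

\begin{theorem}\label{th:stress}
For every $\alpha\in(0,1)$ there is $\lambda(\alpha)>0$ with the following
property. Let $X$ be any locally finite set and $G$ any square. If $u$ is a
linear combination of eigenfields of $H(X,G)$ with eigenvalues at most
$\lambda(\alpha)$, then
\[
a^\perp(u)\le\alpha\,a(u).
\]
\end{theorem}

\begin{proof}
We construct a field $\tilde u\in V(X,G)$ such that
\begin{equation}\label{comp}
a(\tilde u)^{1/2}\le a^0(u)^{1/2}+\tfrac\alpha4a(u)^{1/2},\qquad
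\|u-\tilde u\|\le C_\alpha a(u)^{1/2}.
\end{equation}

Take $F$ from \eqref{F}. Let $\sigma$ be the regularized distance to $F$
\cite[Ch.~VI, \S2]{Stein}. It is smooth outside $F$, comparable with
$\dist(\cdot,F)$, and satisfies $|\nabla^k\sigma|\le C\dist(\cdot,F)^{1-k}$ for
$k=1,2$, with absolute constants. Choose a smooth $\chi:\R\to[0,1]$ equal to $0$
on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$\phi=\chi(\delta\ln\ln\sigma)$ where $\sigma>e$, and $\phi=0$ elsewhere. For
small $\delta>0$ this function vanishes where $\dist(y,F)\le r_1+2$, so it has
compact support in $G\setminus(X+\theta)$. It equals $1$ beyond a distance from
$F$ which depends only on $\delta$. Thus
\begin{equation}\label{cut}
|\nabla\phi|\le C\delta S_1,\qquad|\nabla^2\phi|\le C\delta S_2,\qquad
1-\phi+|\nabla\phi|\le C_\delta S_2 .
\end{equation}
With $B$ from \eqref{square}, define
\[
\tilde u=\big(\phi v_R-z\nabla(\phi w_R),\ \phi w_R\big)+\phi Z,\qquad
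Z(y,z)=\int_0^zB(s)M_R(y,s)\,ds .
\]
This is an $H^1$ field supported in $\operatorname{supp}\phi\times\overline I$,
so it belongs to $V(X,G)$. Its first summand has $\eps^\perp=0$, and
differentiation gives $\eps(\tilde u)=\phi\,[M_R,BM_R]+\mathcal E$, where
\[
|\mathcal E|\le C\Big(|\nabla\phi|\big(|v_R|+|\nabla w_R|+|Z|\big)
+|\nabla^2\phi||w_R|+|\nabla_yZ|\Big).
\]
By \eqref{kl2}, $\|Z\|\le Ca(u)^{1/2}$ and $\|\nabla_yZ\|\le CR^{-1}a(u)^{1/2}$.
The weights $S_i$ change by at most a factor $C_R$ over a distance $R$, so
$\|S_if_R\|\le C_R\|S_if\|$. Hence \eqref{cut} and \eqref{korn} yield
\[
\|\mathcal E\|\le(C_R\delta+CR^{-1})\,a(u)^{1/2}.
\]
By \eqref{square}, the energy of the strain $\phi[M_R,BM_R]$ is at most
$|M_R|_0^2$. In view of \eqref{kl2}, the first inequality in \eqref{comp} holds
once we fix $R$ large and then $\delta$ small, both depending only on $\alpha$.
The second follows from
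\[
u-\tilde u=(1-\phi)u+\phi(u-U_R)+(zw_R\nabla\phi,0)-\phi Z
\]
together with \eqref{cut}, \eqref{korn} and \eqref{kl3}.

If $u$ involves only eigenvalues at most $\lambda$, then
$\|H(X,G)u\|^2\le\lambda a(u)$. Consequently
\[
a(u)=a(u,\tilde u)+(H(X,G)u,u-\tilde u)
\le a(u)^{1/2}a^0(u)^{1/2}+\big(\tfrac\alpha4+C_\alpha\lambda^{1/2}\big)a(u).
\]
When $C_\alpha\lambda^{1/2}\le\alpha/4$, we get
$a^0(u)\ge(1-\alpha/2)^2a(u)\ge(1-\alpha)a(u)$.
\end{proof}

\begin{remark}
The power of the logarithm in \eqref{korn} matters. A function with
$|\nabla\phi|\le C\delta S_1$ can pass from $0$ to $1$ for arbitrarily small
$\delta$ only because $\int^\infty dr/(r\ln r)$ diverges. With any higher power
of the logarithm in the denominator of $S_1$, the cut-off \eqref{cut} would not
exist.
\end{remark}

\subsection{Dilation of the configuration}

In the next statement the centres of the supports are dilated, while $\theta$
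and the thickness are unchanged.

\begin{theorem}\label{th:dil}
After a reduction of $\lambda_*$, the following holds for every locally finite
$X$, every square $G$ and every $j$. If $\lambda_j(X,G)\le\lambda_*$, then
\begin{equation}\label{dil}
\lambda_j(tX,tG)\le t^{-1}\lambda_j(X,G)\qquad\text{for all }t\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $t=1+\tau\le2$ and let $u$ lie in the span of the first $j$ eigenfields. Set
\[
u^t(y,z)=\big(t^{-1}u'(y/t,z),\ u_3(y/t,z)\big).
\]
By \eqref{theta}, $t(X+\theta)\supset tX+\theta$, so $u^t\in V(tX,tG)$. Also
$\|u^t\|^2=\|u'\|^2+t^2\|u_3\|^2\ge\|u\|^2$, and
\[
\eps(u^t)(ty,z)=t^{-2}\big[\eps'(u),\
\operatorname{diag}(t,t,t^2)\,\eps^\perp(u)\big](y,z).
\]
If $\lambda_*\le\lambda(\alpha)$, then \eqref{square} and
Theorem~\ref{th:stress} give
\[
a(u^t)\le t^{-2}\Big(a^0(u)+\big(a^\perp(u)^{1/2}+C_1\tau a(u)^{1/2}\big)^2\Big)
\le t^{-2}\big(1+2C_1\alpha^{1/2}\tau+C_1^2\tau^2\big)a(u),
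\]
with $C_1\ge1$ depending only on $A$. Fix $\alpha=(4C_1)^{-2}$. For
$\tau\le(2C_1^2)^{-1}$ the last bracket is at most $t$, and the min--max
principle gives \eqref{dil}. The new eigenvalue is again at most $\lambda_*$, so
the step can be repeated to reach any $t\ge1$.
\end{proof}

\subsection{The Wegner estimate}

With a square $Q_L(p)$, $L\ge2$, we associate a number $\ell$ distributed
uniformly on $[L-1,L]$ and independent of $X$. The \emph{sampled spectrum}
$\Sigma$ of the square is the set of eigenvalues of
$H(X\cap Q_\ell(p),Q_\ell(p))$ in $[0,\lambda_*]$. It depends only on $\ell$ and
$X\cap Q_L(p)$, and it has at most $CL^2$ points by \eqref{count}.

\begin{proposition}\label{pr:wegner}
For every interval $J\subset\R$,
\[
\Prob(\Sigma\cap J\ne\emptyset)\le C(1+\nu)L^{10}|J| .
\]
\end{proposition}

\begin{proof}
Let $p=0$. By \eqref{bottom} we may assume that
$J=[E_1,E_2]\subset[cL^{-5},\lambda_*]$. Given $\ell$, the square $Q_\ell$
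contains $n$ points of $X$ with probability
$P(n,\ell)=e^{-\nu\ell^2}(\nu\ell^2)^n/n!$. Given also $n$, these points have the
law of $\ell\Xi$, where $\Xi$ consists of $n$ independent uniform points of
$Q_1$.

Fix $\Xi$ and $j$. If $\lambda_j(\ell\Xi,Q_\ell)\in J$ for two values
$\ell_1<\ell_2$, then \eqref{dil} gives $E_1\le E_2\ell_1/\ell_2$. Hence
$\ell_2-\ell_1\le L|J|/E_1\le CL^6|J|$. Only indices $j\le CL^2$ can occur. So the
set of $\ell$ for which some eigenvalue lies in $J$ has measure at most
$CL^8|J|$, and
\[
\Prob(\Sigma\cap J\ne\emptyset)\le CL^8|J|\sum_{n\ge0}\max_\ell P(n,\ell).
\]
For $n>\nu L^2$ the maximum is attained at $\ell=L$. The sum is therefore at most
$\nu L^2+2$.
\end{proof}

\section{The localization theorem}\label{sec:loc}

\subsection{Two estimates for local solutions}

We call $u\in L^2(G\times I)^3$ a \emph{$\lambda$-solution} in the square $G$ if
$\phi u\in V(X,G)$ for all $\phi\in C_c^\infty(G)$, and
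$a(u,\psi)=\lambda(u,\psi)$ for all $\psi\in V(X,G)$ with compact support in
$G\times\overline I$. Such a field is also a $\lambda$-solution in every smaller
square. Let $\phi(y)$ be Lipschitz with compact support in $G$, and let $\odot$
denote the symmetrized tensor product. Testing with $\phi\psi$, whenever this
product is admissible, gives
\begin{equation}\label{comm}
a(\phi u,\psi)-\lambda(\phi u,\psi)=\int_\Lambda
\big(A(\nabla\phi\odot u):\eps(\psi)-A\eps(u):(\nabla\phi\odot\psi)\big)\,dx .
\end{equation}
Testing with $\phi^2u$ gives
\begin{equation}\label{cacc}
a(\phi u)=a(u,\phi^2u)+\int_\Lambda A(\nabla\phi\odot u):(\nabla\phi\odot u)\,dx
\le\lambda\|\phi u\|^2+C_2\big\||\nabla\phi|u\big\|^2 .
\end{equation}

\begin{lemma}\label{lem:local}
There are constants $c_0\in(0,\lambda_*/2]$ and $c_1>0$ for which the following
statements hold.

{\rm(i)} Let $b\ge1$ and $\mu=c_0b^{-4}\ln^{-2}(2+b)$. If $\dist(y,X)\le b$ on
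$Q_{3L}$ and $0\le\lambda\le\mu$, then every $\lambda$-solution in $Q_{3L}$
satisfies
\[
\|u\|_{Q_L}\le2e^{-c_1\sqrt\mu L}\|u\|_{Q_{3L}} .
\]

{\rm(ii)} Let $L>r_2:=2r_1+10$ and $\lambda,\eta\in[0,\lambda_*/2]$, $\eta>0$. If
the distance from $\lambda$ to the sampled spectrum of $Q_L$ is at least $\eta$,
then every $\lambda$-solution in $Q_L$ satisfies
\[
\|u\|_{Q_L}\le C\eta^{-1}\|u\|_{Q_L\setminus Q_{L-r_2}} .
\]
\end{lemma}

\begin{proof}
(i) For small $c_0$, Theorem~\ref{th:korn} with $F=X$ gives
$a(\psi)\ge2\mu\|\psi\|^2$ on $V(X,Q_{3L})$. In \eqref{cacc} take
$\phi=e^{\kappa s}-1$, where $4C_2\kappa^2=\mu$ and
$s=(L/2-\dist(y,Q_L))_+$. Since $|\nabla\phi|\le\kappa(\phi+1)$, we obtain
\[
\mu\|\phi u\|^2\le\tfrac\mu2\big(\|\phi u\|^2+\|u\|_{Q_{3L}}^2\big).
\]
Thus $(e^{\kappa L/2}-1)\|u\|_{Q_L}\le\|u\|_{Q_{3L}}$, which implies the claim.

(ii) Let $\phi\in C_c^\infty(Q_{L-2r_1-4})$ equal $1$ on $Q_{L-2r_1-6}$, with
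$|\nabla\phi|\le C$. Supports centred outside $Q_\ell$ do not meet
$\operatorname{supp}\phi$. Hence $\phi u\in V(X\cap Q_\ell,Q_\ell)$, and
\eqref{comm} holds for all $\psi$ in this space. Inequality \eqref{cacc}, with a
second cut-off, bounds the norm of $\eps(u)$ on $\operatorname{supp}\nabla\phi$
by $C\|u\|_{Q_L\setminus Q_{L-r_2}}$. The right-hand side of \eqref{comm} is
therefore at most
\[
C\|u\|_{Q_L\setminus Q_{L-r_2}}\big(a(\psi)+\|\psi\|^2\big)^{1/2}.
\]
Every eigenvalue $E$ of $H(X\cap Q_\ell,Q_\ell)$ satisfies
$(1+E)^{1/2}|E-\lambda|^{-1}\le C\eta^{-1}$. Expansion in eigenfields now gives
$\|\phi u\|\le C\eta^{-1}\|u\|_{Q_L\setminus Q_{L-r_2}}$, and the claim follows.
\end{proof}

\subsection{Induction on scales}

Let $K$ be a large constant, independent of $\nu$, and put
\[
L_0=K(\nu+\nu^{-1})^3,\qquad b^2=1+240\,\nu^{-1}\ln L_0,\qquad
m_0=\tfrac12c_1\sqrt\mu,
\]
with $\mu$ as in Lemma~\ref{lem:local}. Then
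$b^2\le C(1+\nu^{-1})\ln(2+\nu^{-1})\ln K$. Since $\sqrt\mu\ge cb^{-5/2}$, we have
$m_0L_0^{1/2}\ge cK^{1/2}(\ln K)^{-5/4}$. Thus, for large $K$,
\begin{equation}\label{start}
m_0\ge L_0^{-1/2},\qquad b\le L_0,\qquad1+\nu\le L_0 .
\end{equation}
Once $K$ is fixed, the bound on $b$ also shows that $\mu\ge\lambda_0$, provided
the constant in \eqref{lambda0} is small.

Define $L_{k+1}=Y_kL_k$, where $Y_k$ is an odd integer between
$\frac12L_k^{1/2}$ and $L_k^{1/2}$, and let $\eta_k=\exp(-L_k^{1/4})$. The
\emph{cells} of level $k$ are the squares $Q_{L_k}(p)$, $p\in L_k\Z^2$. Two
centres $p,q\in L_k\Z^2$ are \emph{separated} if $|p-q|_\infty\ge3L_k$. For
$p\in L_{k+1}\Z^2$ write $G_j=Q_{(2j+1)L_k}(p)$, and consider the $Y_k$ indices
\begin{equation}\label{range}
(Y_k-1)/2\le j\le(3Y_k-3)/2 .
\end{equation}
For the first of them $G_j=Q_{L_{k+1}}(p)$, and for the last
$G_{j+1}=Q_{3L_{k+1}}(p)$. We form the sampled spectrum of each $G_j$, using
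independent numbers $\ell$ for different triples $(k,p,j)$.

We now define random sets $\mathcal B_k(p)\subset[0,\lambda_0]$ of exceptional
values of $\lambda$. Let $\mathcal B_0(p)$ be empty if every point of
$Q_{3L_0}(p)$ lies within distance $b$ of $X\cap Q_{3L_0}(p)$, and let it be
$[0,\lambda_0]$ otherwise. A number $\lambda\in[0,\lambda_0]$ belongs to
$\mathcal B_{k+1}(p)$ if at least one of the following holds:
\begin{itemize}
\item[(a)] $\lambda$ is within $\eta_k$ of the sampled spectrum of some $G_j$,
with $j$ as in \eqref{range};
\item[(b)] $\lambda\in\mathcal B_k(q)$ for four pairwise separated centres $q$
with $Q_{3L_k}(q)\subset Q_{3L_{k+1}}(p)$.
\end{itemize}
The set $\mathcal B_k(p)$ depends only on $X\cap Q_{3L_k}(p)$ and on the numbers
$\ell$ attached to centres in that square. Sets with pairwise separated centres
are therefore independent.

\begin{proposition}\label{pr:msa}
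Let $K$ be large enough and $m=m_0/2$. If
$\lambda\in[0,\lambda_0]\setminus\mathcal B_k(p)$, then every $\lambda$-solution
in $Q_{3L_k}(p)$ satisfies
\begin{equation}\label{decay}
\|u\|_{Q_{L_k}(p)}\le e^{-mL_k}\|u\|_{Q_{3L_k}(p)} .
\end{equation}
For separated $p,q\in L_k\Z^2$,
\begin{equation}\label{prob}
\Prob\big(\mathcal B_k(p)\cap\mathcal B_k(q)\ne\emptyset\big)\le L_k^{-12-k}.
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{decay} with $m$ replaced by $m_k$, where
\[
m_{k+1}=(1-15/Y_k)\big(m_k-2L_k^{-3/4}\big).
\]
By \eqref{start}, $m_k-m_{k+1}\le m_0(15/Y_k+2L_k^{-1/4})$, so $m_k\ge m$ for all
$k$ if $K$ is large. The case $k=0$ follows from Lemma~\ref{lem:local}(i).

Let $\lambda\notin\mathcal B_{k+1}(p)$. Call a centre $q$ with
$Q_{3L_k}(q)\subset Q_{3L_{k+1}}(p)$ bad if $\lambda\in\mathcal B_k(q)$. A maximal
separated family of bad centres has at most three members, and every bad centre
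is within $2L_k$ of one of them in the norm $|\cdot|_\infty$. Thus at most $15$
of the rings $G_j\setminus G_{j-1}$ contain a bad centre. For every other $j$ in
\eqref{range}, Lemma~\ref{lem:local}(ii) and the induction hypothesis give
\[
\|u\|_{G_j}\le C\eta_k^{-1}\|u\|_{G_j\setminus G_{j-1}}
\le3C\eta_k^{-1}e^{-m_kL_k}\|u\|_{G_{j+1}}
\le e^{-m_kL_k+2L_k^{1/4}}\|u\|_{G_{j+1}} .
\]
The factor $3$ appears because the tripled cells overlap at most nine times. We
use this inequality for $Y_k-15$ indices, and
$\|u\|_{G_j}\le\|u\|_{G_{j+1}}$ for the others. This proves the estimate at level
$k+1$.

Let $P_k$ be the supremum of the probabilities in \eqref{prob}. Divide
$Q_{3L_0}(p)$ into equal squares with side between $b/4$ and $b/2$. If
$\mathcal B_0(p)\ne\emptyset$, one of them contains no point of $X$. Hence
\[
P_0\le144L_0^2e^{-\nu b^2/16}\le L_0^{-12}.
\]
Suppose that $\mathcal B_{k+1}(p)$ and $\mathcal B_{k+1}(q)$ have a common point.
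Then either (b) holds at one of the two centres, or (a) holds at both. There are
at most $2(9Y_k^2)^4\le CL_k^4$ quadruples in (b). By independence, the four sets
of a given quadruple have a common point with probability at most $P_k^2$.

If (a) holds at both centres, a sampled spectrum at $p$ comes within $2\eta_k$ of
one at $q$. Condition on the spectra at $q$, which contain at most
$CY_kL_{k+1}^2$ points, and apply Proposition~\ref{pr:wegner} to the $Y_k$
squares at $p$. The probability is at most $C(1+\nu)Y_k^2L_{k+1}^{12}\eta_k$.
Altogether,
\[
P_{k+1}\le CL_k^4P_k^2+CL_k^{20}\exp(-L_k^{1/4}).
\]
If $P_k\le L_k^{-12-k}$ and $K$ is large, each term is at most
$\frac12L_k^{-3(13+k)/2}$; for the second term we use $k\le\ln L_k$. Since
$L_{k+1}\le L_k^{3/2}$, this gives \eqref{prob} at level $k+1$.
\end{proof}

\subsection{Pure point spectrum and absence of transport}\label{sec:pp}

Let $\Pi$ be the spectral projection of $H$ for the interval $[0,\lambda_0]$.

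\begin{theorem}\label{th:loc}
Let $\theta$ satisfy \eqref{theta}, let $\nu>0$ be arbitrary, and let $\lambda_0$
be given by \eqref{lambda0} with a sufficiently small $c>0$.

{\rm(i)} Almost surely the spectrum of $H$ is $[0,\infty)$.

{\rm(ii)} Almost surely the spectrum in $[0,\lambda_0]$ is pure point, and every
eigenfield with eigenvalue in this interval satisfies
\[
\|u\|_{Q_1(y)}\le C_u\exp\big(-c\lambda_0^{1/2}|y|\big),\qquad y\in\R^2 .
\]

{\rm(iii)} For every $s>0$,
\[
\E\sup_{|g|\le1}\big\|\one_{Q_1(y)}\,g(H)\,\Pi\,\one_{Q_1}\big\|_{\rm op}
\le C_{s,\nu}(1+|y|)^{-s},
\]
where the supremum is over Borel functions $g$. In particular the bound holds
for the wave propagator $\cos(t\sqrt H)$, uniformly in the time $t$.
\end{theorem}

\begin{proof}
(i) For $\xi\in\R^2$, substituting $e^{i\xi\cdot y}U(z)$ into the problem without
supports gives an operator on $I$ with compact resolvent. Its lowest eigenvalue
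is continuous in $\xi$ and vanishes at $\xi=0$. It tends to infinity with
$|\xi|$, by Korn's inequality on a cube. So for each $\lambda\ge0$ the free layer
carries a plane wave. Multiply it by $\varphi(y/n)$ and call the product $u_n$.
By \eqref{comm},
\[
|a(u_n,\psi)-\lambda(u_n,\psi)|\le C_\lambda n^{-1}\|u_n\|
\big(a(\psi)+\|\psi\|^2\big)^{1/2},\qquad\psi\in H^1(\Lambda)^3 .
\]
Almost surely there are arbitrarily large discs free of supports. Translating
$u_n$ into such discs shows that every $\lambda\ge0$ is in the spectrum.

(ii) We first bound a Hilbert--Schmidt norm. Inequality \eqref{sample} holds on
the range of $\Pi$. Together with stationarity, it gives
\begin{equation}\label{hs}
\E\|\Pi\one_{Q_1}\|_{\rm HS}^2
\le2\sum_{p\in\Z^2}\E\|\pi_p\Pi\one_{Q_1}\|_{\rm HS}^2
=2\sum_{p\in\Z^2}\E\|\pi_0\Pi\one_{Q_1(-p)}\|_{\rm HS}^2
=2\,\E\|\pi_0\Pi\|_{\rm HS}^2\le12 .
\end{equation}
Hence, with $W=(1+|y|)^{-2}$, the operator $W\Pi$ is almost surely
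Hilbert--Schmidt. By \eqref{prob} and the Borel--Cantelli lemma, almost surely
for all large $k$,
\begin{equation}\label{bc}
\mathcal B_k(0)\cap\mathcal B_k(p)=\emptyset\quad\text{whenever }
p\in L_k\Z^2,\ \ 3L_k\le|p|_\infty\le20L_{k+1}.
\end{equation}
Fix a realization with both properties. The conclusions below concern only $X$,
so the auxiliary numbers $\ell$ are removed by Fubini's theorem.

Let $\lambda\in[0,\lambda_0]$, and let $u\ne0$ be a $\lambda$-solution in every
square, with $Wu\in L^2$. Then $\|u\|_{Q_L}\le C_uL^2$ for $L\ge1$. We must have
$\lambda\in\mathcal B_k(0)$ for all large $k$, since otherwise \eqref{decay}
would force $u=0$. By \eqref{bc} and \eqref{decay}, every centre $p$ in
\eqref{bc} then satisfies
\[
\|u\|_{Q_{L_k}(p)}\le3e^{-mL_k}
\max_{q\in L_k\Z^2,\ |q-p|_\infty\le L_k}\|u\|_{Q_{L_k}(q)} .
\]
For large $|y|$ choose $k$ with
\begin{equation}\label{choice}
10L_k\le|y|_\infty<10L_{k+1}.
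\end{equation}
The square $Q_1(y)$ meets at most four cells of level $k$. Starting from any of
them, we can iterate the last estimate $\lfloor|y|_\infty/(2L_k)\rfloor$ times
without leaving the range in \eqref{bc}. This gives
$\|u\|_{Q_1(y)}\le C_ue^{-m|y|_\infty/4}$, where $m\ge c\lambda_0^{1/2}$. In
particular every eigenfield decays as claimed. Moreover, any $u$ as above lies in
$L^2$. By \eqref{cacc} with expanding cut-offs it lies in $V(X,\R^2)$, and so it
is an eigenfield.

It remains to produce enough such solutions, which is the usual generalized
eigenfunction expansion. Let $f$ be in the range of $\Pi$, with spectral measure
$\rho$. The map $g\mapsto Wg(H)f$ from $L^2(\rho)$ to $L^2(\Lambda)^3$ is
injective and Hilbert--Schmidt. It therefore has the form
$g\mapsto\int g(\lambda)Wu_\lambda\,d\rho(\lambda)$, where
$\int\|Wu_\lambda\|^2d\rho<\infty$ and $u_\lambda\ne0$ for $\rho$-almost every
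$\lambda$. Put $J_n=[\lambda-1/n,\lambda+1/n]$ and let $f_n$ be the spectral
projection of $f$ for $J_n$, divided by $\rho(J_n)$. By Lebesgue's
differentiation theorem, for $\rho$-almost every $\lambda$,
\[
Wf_n\to Wu_\lambda,\qquad WHf_n\to\lambda Wu_\lambda\qquad\text{in }L^2 .
\]
The identity in \eqref{cacc}, applied to $f_n-f_{n'}$, shows that $\phi f_n$
converges in $H^1$ for each $\phi\in C_c^\infty(\R^2)$. Thus $u_\lambda$ is a
$\lambda$-solution in every square, and by the preceding paragraph $\lambda$ is
an eigenvalue. There are only countably many eigenvalues, so $\rho$ is pure
point.

(iii) Let $\psi_j$ be an orthonormal basis of eigenfields in the range of $\Pi$.
Choose $k$ by \eqref{choice}, and let $Q_{L_k}(p)$ be one of the cells meeting
$Q_1(y)$. Its centre is separated from $0$. If
$\mathcal B_k(0)\cap\mathcal B_k(p)=\emptyset$, then each $\psi_j$ satisfies
\eqref{decay} at $0$ or at $p$. In that case
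\[
\big\|\one_{Q_{L_k}(p)}g(H)\Pi\one_{Q_1}\big\|_{\rm op}
\le\sum_j\|\psi_j\|_{Q_{L_k}(p)}\|\psi_j\|_{Q_{L_k}}
\le e^{-mL_k}\sum_j\|\psi_j\|_{Q_{3L_k}(p)}\|\psi_j\|_{Q_{3L_k}} .
\]
By \eqref{hs}, the last sum has expectation at most $CL_k^2$. On the
complementary event the operator norm is at most $1$. The expectation in (iii)
is therefore at most $CL_k^2e^{-mL_k}+4L_k^{-12-k}$. Since
$L_k\ge(|y|_\infty/10)^{2/3}$ and $k\to\infty$ with $|y|$, this decays faster
than any power of $|y|$.
\end{proof}

\begin{remark}
Consider a plate of small thickness $h$, with supports $h\theta$ placed with unit
intensity. Stretching by $h^{-1}$ leads to our model with $\nu=h^2$. In the
original units Theorem~\ref{th:loc} gives localization on
$[0,ch^2|\ln h|^{-4}]$. Up to the logarithm, this is the scale $h^2$ of flexural
vibrations whose wavelength is the distance between neighbouring supports.
\end{remark}

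\section{Asymptotics of the integrated density of states}\label{sec:lif}

\subsection{A penalized Faber--Krahn inequality}

Fields of low energy will be small, but not zero, outside a random set $U$. The
next lemma shows that this does not spoil the constant \eqref{const}. We write
$U^c=\R^2\setminus U$.

\begin{lemma}\label{lem:fk}
Let $0<s<\mathfrak c$. There are constants $\tau>1$, $\kappa\ge1$ and $T$,
depending on $s$, with the following property. Let $t>0$, and let
$U\subset\R^2$ be a measurable set such that
\begin{equation}\label{thin}
|U\cap Q_{2\kappa t}(p)|\le st^2\qquad\text{for all }p\in\kappa t\,\Z^2 .
\end{equation}
Then all $f\in H^1(\R^2)$, $v\in H^1(\R^2)^2$ and $w\in H^2(\R^2)$ satisfy
\begin{align}
\|f\|&\le C_s\big(t\|\nabla f\|+\|f\|_{U^c}\big),\label{poinc}\\
\tau\|w\|&\le t^2\mathcal K(v,w)^{1/2}+T\big(t\|v\|_{U^c}+\|w\|_{U^c}\big).
\label{fk}
\end{align}
\end{lemma}

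\begin{proof}
Passing to $f(ty)$, $tv(ty)$ and $w(ty)$, we may assume $t=1$. Take
$\kappa\ge\sqrt{2s}$. By \eqref{thin}, $U$ occupies at most half of any square
$Q_{\sqrt{2s}}(y)$. Poincar\'e's inequality on such squares gives \eqref{poinc},
with $C_s$ independent of $\kappa$.

Fix $\tau_1\in(1,\mathfrak c/s)$. We claim that for each $\kappa$ there is $T_1$
such that
\begin{equation}\label{fkloc}
\tau_1^2\|w\|^2\le\mathcal K(v,w)+T_1\big(\|v\|_{U^c}^2+\|w\|_{U^c}^2\big)
\end{equation}
for $v\in H^1_0(Q_{2\kappa})^2$, $w\in H^2_0(Q_{2\kappa})$ and
$|U\cap Q_{2\kappa}|\le s$. If not, there are $v_n$, $w_n$ and
$U_n\subset Q_{2\kappa}$ with
\[
|U_n|\le s,\qquad\|w_n\|=1,\qquad\mathcal K(v_n,w_n)\le\tau_1^2,\qquad
\|v_n\|_{U_n^c}+\|w_n\|_{U_n^c}\to0 .
\]
A subsequence converges weakly in $H^1_0\times H^2_0$, and strongly in $L^2$, to
a pair $(v,w)$ with $\|w\|=1$ and $\mathcal K(v,w)\le\tau_1^2$. Along a further
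subsequence $\one_{U_n}(v_n,w_n)\to(v,w)$ almost everywhere. Fatou's lemma then
gives $|\{(v,w)\ne0\}|\le s$.

We have $\nabla w=0$ almost everywhere on $\{w=0\}$. Hence, for any $s'>s$, the
quasi-continuous representatives of $v$, $w$ and $\nabla w$ vanish
quasi-everywhere outside a bounded open set $\omega$ with $|\omega|<s'$. By
Hedberg's theorem \cite[Theorem 9.1.3]{AH}, a function in $H^k(\R^2)$ belongs to
$H^k_0(\omega)$ if its derivatives of each order $i<k$ vanish outside $\omega$,
up to a set of zero $H^{k-i}$-capacity. Thus
$(v,w)\in H^1_0(\omega)^2\times H^2_0(\omega)$, and \eqref{const} gives
$\tau_1\ge\mathfrak c/s'$. For $s'$ close to $s$ this is a contradiction, which
proves \eqref{fkloc}.

Choose $\chi_p\in C_c^\infty(Q_{2\kappa}(p))$, $p\in\kappa\Z^2$, with
$\sum\chi_p^2=1$ and $|\nabla\chi_p|+|\nabla^2\chi_p|\le C/\kappa$. Using
\eqref{poinc} for $v$ and $\|\nabla w\|^2\le C\|w\|\|\nabla^2w\|$, we find
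\begin{align*}
\Big(\sum_p\mathcal K(\chi_pv,\chi_pw)\Big)^{1/2}
&\le\mathcal K(v,w)^{1/2}+C\kappa^{-1}\big(\|v\|+\|\nabla w\|+\|w\|\big)\\
&\le(1+C_s\kappa^{-1})\mathcal K(v,w)^{1/2}
+C_s\kappa^{-1}\big(\|v\|_{U^c}+\|w\|\big).
\end{align*}
Summing \eqref{fkloc} over the pairs $(\chi_pv,\chi_pw)$ gives \eqref{fk} with
$\tau=(\tau_1-C_s/\kappa)/(1+C_s/\kappa)$. This exceeds $1$ when $\kappa$ is
large.
\end{proof}

\subsection{The Lifshitz constant}

\begin{theorem}\label{th:lif}
For every $\nu>0$,
\[
\lim_{\lambda\to+0}\lambda^{1/2}\ln N(\lambda)=-\nu\,\mathfrak c,
\]
with $\mathfrak c$ given by \eqref{const}. Only the first condition in
\eqref{theta} is needed.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Given $\alpha>0$, choose $\omega$ and smooth $v,w$ with
compact support in $\omega$ such that $\|w\|=1$ and
$|\omega|\mathcal K(v,w)^{1/2}\le\mathfrak c+\alpha$. Put
$M=\eps'(v)-z\nabla^2w$ and define $u$ by
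\[
u(ty,z)=\big(t^{-1}(v-z\nabla w)(y),\ w(y)\big)+t^{-2}\int_0^zB(s)M(y,s)\,ds .
\]
Then $\eps(u)(ty,z)=t^{-2}[M,BM]+O(t^{-3})$ as $t\to\infty$, so
$a(u)/\|u\|^2=t^{-4}(\mathcal K(v,w)+o(1))$. Take
$t^2=(1+\alpha)\mathcal K(v,w)^{1/2}\lambda^{-1/2}$. For small $\lambda$ the
quotient is at most $\lambda$, and the support of $u$ is at horizontal distance
greater than $r_1$ from the complement of $t\omega$. Fix $L$ with
$\omega\subset Q_L$. If $X\cap t\omega=\emptyset$, then $u\in V(X,Q_{tL})$, and
\eqref{ids} gives
\[
N(\lambda)\ge(tL)^{-2}e^{-\nu t^2|\omega|}.
\]
Hence $\liminf\lambda^{1/2}\ln N(\lambda)\ge-\nu(1+\alpha)(\mathfrak c+\alpha)$,
and we let $\alpha\to0$.

\emph{Upper bound.} We use a coarse-graining in the spirit of the enlargement of
obstacles \cite{Sz}, with Theorem~\ref{th:korn} in place of the estimates for
Brownian motion. Fix $s<\mathfrak c$, take $\tau,\kappa,T$ from
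Lemma~\ref{lem:fk}, and now set $t=\lambda^{-1/4}\ge1$. Tile the plane by squares
of a fixed side $b\ge1$, and let $U_0$ be the union of the tiles containing no
point of $X$. Call a square $Q_{2\kappa t}(p)$, $p\in\kappa t\,\Z^2$,
\emph{exceptional} if $|U_0\cap Q_{2\kappa t}(p)|>st^2$. A union bound over the
families of tiles meeting the square shows that this has probability at most
\begin{equation}\label{entropy}
2^{(2\kappa t/b+2)^2}e^{-\nu st^2}.
\end{equation}
Let $U_1$ be the union of the unit squares $Q_1(q)$, $q\in\Z^2$, which meet an
exceptional square. Then $U=U_0\setminus U_1$ satisfies \eqref{thin}.

We claim that for $t$ above a deterministic threshold there is no
$u\in V(X,\R^2)$ with
\begin{equation}\label{none}
\|u\|=1,\qquad a(u)\le t^{-4},\qquad
\pi_qu=0\ \text{ for all }Q_1(q)\subset U_1 .
\end{equation}
Suppose that such a field exists. Outside $U_0$ we have $\dist(y,X)\le2b$ almost
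everywhere, so Theorem~\ref{th:korn} gives $\|u\|_{U_0^c}\le C_bt^{-2}$. By
\eqref{cube}, $\|u\|_{U_1}\le Ct^{-2}$. Thus $\|u\|_{U^c}\le C_bt^{-2}$. Applying
\eqref{poinc} on the planes $z=\mathrm{const}$ and using \eqref{kl1}, we get
$\|u'\|\le C_{s,b}t^{-1}$. Since $v_R$ is the mean over $z$ of the tangential part
of the field in \eqref{kl3}, Lemma~\ref{lem:kl} now yields
\begin{gather*}
\|w_R\|\ge1-C_{s,b,R}\,t^{-1},\qquad
\|v_R\|_{U^c}+\|w_R\|_{U^c}\le C_{b,R}\,t^{-2},\\
t^2\mathcal K(v_R,w_R)^{1/2}=t^2|M_R|_0\le1+C/R .
\end{gather*}
Substitution into \eqref{fk} gives $\tau\le1+C/R+C_{s,b,R}\,t^{-1}$. This is
false if we fix $R$ large and then take $t$ large. The claim is proved.

It follows that the map $u\mapsto(\pi_qu)_{Q_1(q)\subset U_1}$ is injective on
the spectral subspace of $H(X,Q_L)$ for $[0,\lambda]$. So $n(\lambda,Q_L)$ is at
most six times the number of unit squares of $U_1$ which meet $Q_L$. A unit
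square meets at most nine of the squares $Q_{2\kappa t}(p)$. Hence $N(\lambda)$
is at most $54$ times the quantity \eqref{entropy}, and
\[
\limsup_{\lambda\to+0}\lambda^{1/2}\ln N(\lambda)
\le-\nu s+4\kappa^2b^{-2}\ln2 .
\]
The constant $\kappa$ does not depend on $b$. We let $b\to\infty$ and then
$s\to\mathfrak c$.
\end{proof}

\begin{remark}
For a homogeneous isotropic plate with flexural rigidity $D$, the infimum
defining $\Gamma(\omega)$ is attained with $v=0$, and
$\mathcal K(0,w)=D\|\Delta w\|^2$. By Nadirashvili's theorem \cite{Nad}, the disc
minimizes the first eigenvalue of the clamped bilaplacian among plane domains of
given area. Theorem~\ref{th:lif} then reads
\[
\ln N(\lambda)\sim-\nu\,\pi k^2\,(D/\lambda)^{1/2},
\]
where $k=3.196\ldots$ is the first positive zero of the Bessel cross product
$J_0I_1+J_1I_0$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AH} D.R. Adams, L.I. Hedberg, \emph{Function Spaces and Potential
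Theory}, Springer, 1996.
\bibitem{ACNT} M. Al Hajjar, M. Capoferri, H. Najar, M. T\"aufer, Anderson
localization in quantum waveguides via random Robin boundary conditions,
arXiv:2612.08906.
\bibitem{BK} J. Bourgain, C.E. Kenig, On localization in the continuous
Anderson--Bernoulli model in higher dimension, \emph{Invent. Math.} 161 (2005).
\bibitem{BCN} G. Buttazzo, G. Cardone, S.A. Nazarov, Thin elastic plates
supported over small areas. I. Korn's inequalities and boundary layers,
arXiv:1507.03903.
\bibitem{CD} P.G. Ciarlet, P. Destuynder, A justification of the two-dimensional
linear plate model, \emph{J. M\'ecanique} 18 (1979).
\bibitem{CH} J.-M. Combes, P.D. Hislop, Localization for some continuous, random
Hamiltonians in $d$-dimensions, \emph{J. Funct. Anal.} 124 (1994).
\bibitem{CHM} J.-M. Combes, P.D. Hislop, E. Mourre, Spectral averaging,
perturbation of singular spectra, and localization, \emph{Trans. Amer. Math.
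Soc.} 348 (1996).
\bibitem{CHT} J.-M. Combes, P.D. Hislop, A. Tip, Band edge localization and the
density of states for acoustic and electromagnetic waves in random media,
\emph{Ann. Inst. H. Poincar\'e A} 70 (1999).
\bibitem{DV} M.D. Donsker, S.R.S. Varadhan, Asymptotics for the Wiener sausage,
\emph{Comm. Pure Appl. Math.} 28 (1975).
\bibitem{vDK} H. von Dreifus, A. Klein, A new proof of localization in the
Anderson tight binding model, \emph{Comm. Math. Phys.} 124 (1989).
\bibitem{FLW} X. Feng, P. Li, W. Wu, Anderson localization in periodic elastic
systems with random perturbations, arXiv:2609.14410.
\bibitem{FK} A. Figotin, A. Klein, Localization of classical waves I: acoustic
waves, \emph{Comm. Math. Phys.} 180 (1996).
\bibitem{FM} M. Filoche, S. Mayboroda, Strong localization induced by one clamped
point in thin plate vibrations, \emph{Phys. Rev. Lett.} 103 (2009).
\bibitem{FS} J. Fr\"ohlich, T. Spencer, Absence of diffusion in the Anderson
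tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88
(1983).
\bibitem{GHK} F. Germinet, P.D. Hislop, A. Klein, Localization for Schr\"odinger
operators with Poisson random potential, \emph{J. Eur. Math. Soc.} 9 (2007).
\bibitem{GK} F. Germinet, A. Klein, Bootstrap multiscale analysis and
localization in random media, \emph{Comm. Math. Phys.} 222 (2001).
\bibitem{Griso} G. Griso, Decompositions of displacements of thin structures,
\emph{J. Math. Pures Appl.} 89 (2008).
\bibitem{Hu} H. Hu, A. Strybulevych, J.H. Page, S.E. Skipetrov, B.A. van
Tiggelen, Localization of ultrasound in a three-dimensional elastic network,
\emph{Nature Physics} 4 (2008).
\bibitem{KS} F. Kleespies, P. Stollmann, Lifshitz asymptotics and localization
for random quantum waveguides, \emph{Rev. Math. Phys.} 12 (2000).
\bibitem{KK} A. Klein, A. Koines, A general framework for localization of
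classical waves: II. Random media, \emph{Math. Phys. Anal. Geom.} 7 (2004).
\bibitem{Nad} N.S. Nadirashvili, Rayleigh's conjecture on the principal frequency
of the clamped plate, \emph{Arch. Rational Mech. Anal.} 129 (1995).
\bibitem{Nakao} S. Nakao, On the spectral distribution of the Schr\"odinger
operator with random potential, \emph{Japan. J. Math.} 3 (1977).
\bibitem{Naz} S.A. Nazarov, Korn inequalities for elastic junctions of massive
bodies, thin plates, and rods, \emph{Russian Math. Surveys} 63 (2008).
\bibitem{OAI} OpenAI, Pure-point spectrum for the two-dimensional Anderson model
at every positive disorder, preprint, September 2026, github.com/openai/math.
\bibitem{Schw} F. Schweiger, Pinning for the critical and supercritical membrane
model, \emph{Probab. Math. Phys.} 2 (2021).
\bibitem{Sh} B.A. Shoikhet, On asymptotically exact equations of thin plates of
complex structure, \emph{J. Appl. Math. Mech.} 37 (1973).
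\bibitem{Stein} E.M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.
\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media},
Springer, 1998.
\bibitem{Weaver} R.L. Weaver, Anderson localization of ultrasound, \emph{Wave
Motion} 12 (1990).
\end{thebibliography}

\end{document}
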